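# A short proof of the Fredholm picture of twisted K-theory for proper groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu, Xu and Laurent-Gengoux proved that the twisted K-groups of a proper Lie groupoid are the groups of homotopy classes of invariant Fredholm families. We give a short proof. The analytic part uses one formula for matrix coefficients, Parseval's identity and Dini's theorem. It needs no cutoff function, averaging of operators, multiplier algebra, stabilisation theorem or KK-theory.

## 1. The theorem

Let $\Gamma\rightrightarrows M$ be a proper, second countable, locally compact Hausdorff groupoid with a Haar system, for example any proper Lie groupoid. Its orbit space $X=M/\Gamma$ is locally compact Hausdorff and need not be compact. Let $S^1\to R\to\Gamma$ be a central extension, with class $\alpha$. Then $R$ is proper and has a right-invariant Haar system $(\lambda_x)$, where $\lambda_x$ has support $R_x=s^{-1}(x)$.

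**The regular representation.** Call a function on $R$ or $R_x$ *equivariant* if $f(zg)=z^{-1}f(g)$ for $z\in S^1$. Let $\mathcal C\subset C_c(R)$ and $H_x\subset L^2(R_x)$ be the subspaces of equivariant functions. The restrictions $f_x=f|_{R_x}$ of the functions $f\in\mathcal C$ are dense in $H_x$. The convolution algebra $\mathcal C$, with involution $f^*(g)=\overline{f(g^{-1})}$, acts on each $H_x$ by
$$(L_f\xi)(g)=\int_{R_x}f(gh^{-1})\,\xi(h)\,d\lambda_x(h).$$
Its completion in the norm $\sup_x\|(L_f)_x\|$ is $A=C_r^*(\Gamma;R)$; see [Re]. By definition,
$$K^i_\alpha(\Gamma^\bullet)=K_{-i}(A).$$

Let $\mathbb H$ be a separable infinite-dimensional Hilbert space, and put $\mathcal H_x=H_x\otimes\mathbb H$. The sections $x\mapsto f_x\otimes v$ generate a continuous field of Hilbert spaces $\mathcal H$ over $M$. Each $g\in R$ gives a unitary
$$U_g:\mathcal H_{s(g)}\to\mathcal H_{t(g)},\qquad (U_g\xi)(k)=\xi(kg).$$
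Since $U_{zg}=z^{-1}U_g$, conjugation defines an action of $\Gamma$ on operators. Inner products are linear in the second variable, and $\theta_{\xi,\zeta}=\xi\langle\zeta,\cdot\rangle$.

**Operator fields.** We use the usual notions for continuous fields [Di, Ch. 10].

- A bounded field $T=(T_x)$ is *$*$-strongly continuous* if $T$ and $T^*$ preserve continuous sections. It suffices to test this on continuous sections that span a dense subspace of every fibre.
- A field of compact operators is *norm continuous* if, for each $x$ and $\epsilon>0$, it is within $\epsilon$ near $x$ of a finite sum of fields $\theta_{\xi,\zeta}$ with $\xi,\zeta$ continuous. Its norm is then a continuous function on $M$.

In a local trivialisation these are ordinary $*$-strong continuity and norm continuity.

Let $D$ be the unital C\*-algebra of bounded, $*$-strongly continuous fields on $\mathcal H$ that are *invariant*, meaning $U_gT_{s(g)}=T_{t(g)}U_g$. Let $J\subset D$ be the closed ideal of norm-continuous fields of compact operators whose norm vanishes at infinity on $X$. Put
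$$\mathcal F^0_\alpha=\{T\in D: T\text{ is invertible modulo }J\},\qquad 
\mathcal F^1_\alpha=\{T\in\mathcal F^0_\alpha:T=T^*\}.$$
A *homotopy* is a family of the same kind over $\Gamma\times[0,1]$. Homotopies can be concatenated, because two parametrices of the same operator differ by an element of $J$. Homotopy in the norm of $D$ is discussed in §5.1.

**Theorem 1** ([TXL, Theorem 3.14]). *For $i=0,1$ there is an isomorphism*
$$\mathcal F^i_\alpha/\text{homotopy}\;\cong\;K^i_\alpha(\Gamma^\bullet),$$
*where addition on the left is direct sum.*

The statement in [TXL] uses target fibres and left translations. The antiunitary $\xi\mapsto\xi^*$, tensored with a conjugation of $\mathbb H$, identifies their spaces $\mathcal F^i_\alpha$ with ours.

The operators $L_f$ commute with right translations and send $f'_x$ to $(f*f')_x$. Hence
$$B:=A\otimes\mathcal K(\mathbb H)=\overline{\operatorname{span}}\,\{L_f^*\otimes\theta_{u,v}:f\in\mathcal C,\ u,v\in\mathbb H\}$$
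is a C\*-subalgebra of $D$. The substance of Theorem 1 is the following equality.

**Theorem 2** (cf. [TXL, Proposition 4.3]). $B=J$.

## 2. Earlier proofs and what is new

Both theorems are due to Tu, Xu and Laurent-Gengoux. Their proof is the most direct one I know in this generality. There are several related treatments.

- Tu [Tu, Proposition 6.25] proved a Green–Julg theorem for proper groupoids in equivariant KK-theory. Paravicini [Pa] gave a Banach algebra version, using cutoff functions.
- Emerson and Meyer [EM, §3] treat the untwisted Fredholm picture in degree 0 through equivariant Kasparov theory and the equivariant stabilisation theorem.
- Kubota [Ku] develops twisted equivariant KK-theory and obtains a Fredholm picture and a Green–Julg theorem within it.
- Echterhoff and Emerson [EE] prove the analogue of Theorem 2 for proper group actions, using C\*-bundles over the orbit space.

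**The contribution of this paper is the proof of Theorem 2.** We first show that $B$ is an ideal in $D$, a fact which in [TXL] comes out only as a consequence of the theorem. After that, there is no need to construct a convolution kernel for a given $T\in J$. It is enough to multiply $T$ by an arbitrary increasing approximate unit of $B$.

| Step | In [TXL] | Here |
|---|---|---|
| $J\subset B$ | Choose a cutoff function, write each element of $J$ as an average (Lemma 4.2), and compute averaged kernels (Proposition 4.3) | Identity (2) and Dini's theorem |
| $B\subset J$ | Approximate kernels by products (Appendix), then cut off and average | Parseval's identity (3) |
| $D$ is the multiplier algebra of $B$ | Average approximate units (Lemma 4.4, Corollary 4.5) | Not needed |
| Passage to homotopy classes | Quoted from the literature | Proved from the six-term sequence |

The individual tools are classical. Coefficient operators and identity (2) come from the theory of square-integrable representations of Connes, Rieffel and Meyer; see [Me, §§1, 4]. Section 4 is a standard argument. It combines the Eilenberg swindle (cf. [Bl, §12.2]) with Dixmier and Douady's device of shrinking an interval [DD]. I include it so that no Fredholm picture of K-theory has to be assumed.

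## 3. Proof of Theorem 2

For $\varphi\in C_c(M)$ put
$$\widehat\varphi(x)=\int_{R_x}\varphi(t(g))\,d\lambda_x(g).$$
For every $\psi\in C_c(M)$, properness gives $(\psi\circ s)(\varphi\circ t)\in C_c(R)$, so $\psi\widehat\varphi$ is continuous. Also, $\widehat\varphi$ is constant on orbits and vanishes on the orbits that miss $\operatorname{supp}\varphi$. Thus
$$\widehat\varphi\in C_c(X).\tag{1}$$

Let $u\in\mathbb H$ be a unit vector and let $\eta$ be a compactly supported continuous section of $\mathcal H$. Define the *coefficient operator* on each $\mathcal H_x$ by
$$(C_{u,\eta}\,\xi)(g)=\langle\eta_{t(g)},U_g\xi\rangle\,u\qquad(g\in R_x).$$
The substitution $h=kg$ in the convolution integral gives
$$(L_{f^*}\xi)(g)=\int_{R_{t(g)}}\overline{f(k)}\,\xi(kg)\,d\lambda_{t(g)}(k),
\qquad\text{so}\qquad C_{u,f\otimes v}=L_f^*\otimes\theta_{u,v}.$$

The function $C_{u,\eta}\xi$ is equivariant and continuous on $R_x$. Indeed, for $\eta=f\otimes v$ and $\xi=f'_x\otimes w$ it equals $(f^**f')\langle v,w\rangle u$. The general case follows by locally uniform approximation, since $|\langle\eta_{t(g)},U_g\xi\rangle|\le\|\eta_{t(g)}\|\,\|\xi\|$.

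We need two identities. For $T\in D$, invariance gives
$$C_{u,\eta}\,T=C_{u,T^*\eta}.\tag{2}$$
If $(\xi_n)$ is an orthonormal basis of $\mathcal H_x$, then $(U_g\xi_n)$ is an orthonormal basis of $\mathcal H_{t(g)}$. Parseval's identity therefore gives the Hilbert–Schmidt norm:
$$\|(C_{u,\eta})_x\|_2^2=\int_{R_x}\sum_n|\langle\eta_{t(g)},U_g\xi_n\rangle|^2\,d\lambda_x(g)=\int_{R_x}\|\eta_{t(g)}\|^2\,d\lambda_x(g).\tag{3}$$

**Step 1: the $C_{u,\eta}$ span a dense subspace of $B$, and $BD\subset B$.**

Given $\eta$, fix $\varphi\in C_c(M)$ with $0\le\varphi\le1$ and $\varphi=1$ on $\operatorname{supp}\eta$. Let $\epsilon>0$. A partition of unity gives a finite sum of sections $f\otimes v$ that is within $\epsilon$ of $\eta$ on $\operatorname{supp}\varphi$. Multiplying it by $\varphi$ gives another such sum $\eta'$, with $\|\eta_y-\eta'_y\|\le\epsilon\varphi(y)$ for all $y$. By (3),
$$\sup_x\|(C_{u,\eta}-C_{u,\eta'})_x\|^2\le\epsilon^2\sup\widehat\varphi,$$
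and $\sup\widehat\varphi$ is finite by (1). Since $C_{u,\eta'}\in B$, we get $C_{u,\eta}\in B$.

The operators $C_{u,f\otimes v}$ already span a dense subspace of $B$. So (2) gives $BD\subset B$.

**Step 2: $B\subset J$.**

Let $C=C_{u,\eta}$, which lies in $D$ by Step 1. By (1) and (3), $x\mapsto\|C_x\|_2^2$ belongs to $C_c(X)$. Thus each $C_x$ is compact and $\|C_x\|$ vanishes at infinity on $X$.

For a finite sum $F=\sum_j\theta_{\xi_j,\zeta_j}$ with continuous sections $\xi_j,\zeta_j$, the function
$$\|C-F\|_2^2=\|C\|_2^2-2\operatorname{Re}\sum_j\langle\xi_j,C\zeta_j\rangle+\sum_{j,k}\langle\xi_j,\xi_k\rangle\langle\zeta_k,\zeta_j\rangle$$
is continuous on $M$. We can choose $F$ to make it less than $\epsilon^2$ at a given point, and hence near that point. The operator norm is at most the Hilbert–Schmidt norm, so $C$ is norm continuous. Hence $C\in J$.

**Step 3: $J\subset B$.**

The algebra $B$ acts nondegenerately on each $\mathcal H_x$. Indeed, if $B$ annihilates $\xi\in\mathcal H_x$, then the continuous functions $C_{u,\eta}\xi$ vanish everywhere on $R_x$. Evaluating at the unit $x$ gives $\langle\eta_x,\xi\rangle=0$ for all $\eta$, so $\xi=0$.

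Let $(b_n)$ be an increasing approximate unit of $B$, with $0\le b_n\le1$. By nondegeneracy, $(b_n)_x\to1$ strongly for every $x$. For $T\in J$, the functions
$$x\longmapsto\|(T^*(1-b_n)T)_x\|$$
belong to $C_0(X)$ and decrease with $n$. They tend to zero pointwise because each $T_x$ is compact. By Dini's theorem they tend to zero uniformly. Hence
$$\|T-b_nT\|^2\le\|T^*(1-b_n)T\|\longrightarrow0.$$
Step 1 gives $b_nT\in B$, so $T\in B$. ∎

## 4. Proof of Theorem 1

Theorem 2, stability and Bott periodicity give $K^i_\alpha(\Gamma^\bullet)\cong K_i(J)$. Put $Q=D/J$, and write $\dot T$ for the image of $T$ in $Q$.

The algebra $D$ contains $\mathcal L(\mathbb H)$, acting on the second tensor factor. A unitary $W:\mathbb H^n\to\mathbb H$ is therefore a row over $D$. The map $a\mapsto WaW^*$ turns $n\times n$ matrices over $D$ or $Q$ into single elements without changing K-classes. The direct sum in Theorem 1 is $W(T\oplus T')W^*$.

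**The index.** Choose isometries $v_1,v_2,\dots$ of $\mathbb H$ with $\sum v_kv_k^*=1$ strongly. Then $\rho(T)=\sum v_kTv_k^*$ defines an endomorphism of $D$; continuity of the field $\rho(T)$ is checked on the sections $f\otimes v_kw$. The maps $\mathrm{id}\oplus\rho$ and $\rho$ are conjugate by a unitary $\mathbb H^2\to\mathbb H$. So $\mathrm{id}+\rho_*=\rho_*$, and $K_*(D)=0$. It follows that $[1]=0$ in $K_0(Q)$, and that the boundary maps
$$\partial:K_{1-i}(Q)\to K_i(J)$$
of the six-term sequence are isomorphisms.

Fix $i$. Call a square matrix $q$ over $Q$ *admissible* if it is invertible and, when $i=1$, self-adjoint. Put
$$\kappa(q)=[q]\in K_1(Q)\quad(i=0),\qquad \kappa(q)=[1_{(0,\infty)}(q)]\in K_0(Q)\quad(i=1).$$
Then:

**(a)** Every element of $K_{1-i}(Q)$ has the form $\kappa(q)$.

**(b)** If $q,q'\in Q$ are admissible and $\kappa(q)=\kappa(q')$, then for some diagonal matrix $d$ with entries $\pm1$, there is a path of admissible matrices from $q\oplus d$ to $q'\oplus d$.

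For $i=0$ these statements are the definition of $K_1$. For $i=1$, a straight line of admissible matrices joins $q$ to $2p-1$, where $p=1_{(0,\infty)}(q)$. Statement (a) holds because $[1]=0$ gives $[p]-[p']=[p\oplus(1-p')]$. Statement (b) holds because $[p]=[p']$ means that $p\oplus1_k\oplus0_l$ and $p'\oplus1_k\oplus0_l$ are homotopic projections for some $k,l$.

For $T\in\mathcal F^i_\alpha$ define
$$\operatorname{ind}T=\partial\kappa(\dot T)\in K_i(J).$$
This is additive under direct sums.

**Homotopy invariance.** Let $I$ be a compact interval, and let $D^I$ and $J^I$ be the algebras of §1 for $\Gamma\times I$. Then $D^I$ contains $C(I,D)$ and all bounded $*$-strongly continuous paths in $\mathcal L(\mathbb H)$.

Moreover $J^I=C(I,J)$. The inclusion $\supset$ is clear. Conversely, let $T\in J^I$ and fix $\sigma\in I$. The function $(x,\tau)\mapsto\|T_{x,\tau}-T_{x,\sigma}\|$ lies in $C_0(X\times I)$ and vanishes for $\tau=\sigma$. So it tends to zero uniformly in $x$ as $\tau\to\sigma$.

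A homotopy therefore has an index in $K_i(C(I,J))$. By naturality of $\partial$, the indices of its endpoints are the images of this class under the two evaluation maps. These maps are homotopic, so the indices agree.

Since $C(I,D)/C(I,J)=C(I,Q)$, we also see that every norm-continuous path in $\mathcal F^i_\alpha$ is a homotopy.

**Surjectivity.** By (a), every class in $K_i(J)$ is $\partial\kappa(q)$ for an admissible matrix $q$. Lift $WqW^*$ to $D$, choosing a self-adjoint lift if $i=1$. The lift lies in $\mathcal F^i_\alpha$ and has the required index.

**Injectivity.** Suppose $\operatorname{ind}T=\operatorname{ind}T'$. By (b) there is an admissible path from $\dot T\oplus d$ to $\dot T'\oplus d$, in matrices of some size $n\ge2$. Invertibility is an open condition, so we may take the path piecewise linear. Lift its vertices, self-adjointly if $i=1$. For any unitary $W:\mathbb H^n\to\mathbb H$ this gives a norm-continuous path in $\mathcal F^i_\alpha$ from $W(T\oplus d)W^*$ to $W(T'\oplus d)W^*$.

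It remains to remove $d$. Identify $\mathbb H$ with $L^2[0,n]$, and let $W$ rescale the $k$-th summand onto $L^2[k-1,k]$. Let $\delta$ be the step function whose value on $[k-1,k)$ is the $k$-th diagonal entry of $1\oplus d$. For $\tau\in I=[1,n]$, let $V_\tau$ be the isometry that rescales $L^2[0,n]$ onto $L^2[0,\tau]$, and let $N_\tau$ be multiplication by $\delta\,1_{[\tau,n]}$. Both paths are $*$-strongly continuous, and
$$N_\tau^*=N_\tau,\qquad N_\tau V_\tau=0,\qquad N_\tau^2=1-V_\tau V_\tau^*.$$
Let $S$ be an inverse of $T$ modulo $J$, and put
$$T_\tau=V_\tau TV_\tau^*+N_\tau,\qquad S_\tau=V_\tau SV_\tau^*+N_\tau.$$
These families lie in $D^I$. The families
$$1-S_\tau T_\tau=V_\tau(1-ST)V_\tau^*,\qquad 1-T_\tau S_\tau=V_\tau(1-TS)V_\tau^*$$
lie in the ideal $J^I$. Also $T_\tau$ is self-adjoint if $T$ is. So $(T_\tau)$ is a homotopy from $T_1=W(T\oplus d)W^*$ to $T_n=T$. The same construction applies to $T'$, and hence $T$ and $T'$ are homotopic. ∎

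## 5. Complements

The proof of Theorem 1 is complete. This section shows that the method also gives the variants in [TXL].

### 5.1. Multipliers and norm homotopy

*The algebra $D$ is the multiplier algebra of $B$.* Since $B$ is an ideal in $D$ and acts nondegenerately on every fibre, $D$ embeds in $\mathcal M(B)$. Conversely, a multiplier $m$ acts on $\mathcal H_x$ as the strong limit of $(mb_n)_x$, and so defines a bounded invariant field. Both $m$ and $m^*$ send the sections $b\eta$, with $b\in B$ and $\eta$ continuous, to continuous sections. The sections $b\eta$ span a dense subspace of every fibre, so $m\in D$.

*In degree 0, Theorem 1 also holds for norm-continuous homotopies.* Here we quote a known result: if $B$ is $\sigma$-unital and stable, every unitary of $\mathcal M(B)/B$ with zero $K_1$-class is connected to $1$ ([GR, §4]; see also [LNS, Lemma 3.25]). Thus (b) holds without $d$, and the lifted path joins $T$ to $T'$ in norm.

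In degree 1, homotopy cannot be read as norm homotopy. When $\Gamma$ is a point, $1$ and $-1$ lie in different norm components of $\mathcal F^1_\alpha$, while $K_1(\mathbb C)=0$.

### 5.2. Arbitrary twisting classes

For a proper Lie groupoid and $\alpha\in H^3(\Gamma^\bullet,\mathbb Z)$, the K-groups and operator bundles of [TXL] are defined through a Morita equivalent groupoid $\Gamma'\rightrightarrows M'$ on which $\alpha$ is a central extension. Let $Z$ be the equivalence bimodule. Invariant continuous sections over $M$ and over $M'$ both correspond to bi-invariant continuous sections over $Z$, and the two orbit spaces agree. So Theorem 1 for $\Gamma'$ gives the reformulation [TXL, Theorem 3.15].

### 5.3. Fell bundles

Theorem 4.6 of [TXL] replaces the central extension by a saturated upper semicontinuous Fell bundle $E$ over $\Gamma$. Now $A=C^*_r(\Gamma;E)$, and the $\mathcal H_x$ are the fibres of the Hilbert module $\mathcal E=L^2(\Gamma;E)\otimes\mathbb H$. For $\zeta\in\mathcal H_{t(g)}$ and $e\in E_g$, define $\zeta e\in\mathcal H_{s(g)}$ by $(\zeta e)(k)=\zeta(kg^{-1})e$. Then $\|\zeta e\|\le\|\zeta\|\,\|e\|$.

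The algebra $D$ consists of the adjointable operators on $\mathcal E$ satisfying $T(\zeta e)=(T\zeta)e$. The ideal $J$ consists of those $T\in D$ such that $\varphi T$ is compact for all $\varphi\in C_c(M)$ and $\|T_x\|$ vanishes at infinity on $X$. Theorems 1 and 2 hold in this setting, with the following changes to the proof.

*Step 1.* Replace $\langle\zeta,U_g\xi\rangle$ by
$$\langle\zeta,\xi\rangle_g=\int_{\Gamma_{t(g)}}\zeta(k)^*\xi(kg)\,d\lambda_{t(g)}(k)\in E_g.$$
This is defined first on finite sums of tensors $f\otimes v$, with the $\mathbb H$-factors paired by their inner product. It satisfies $e^*\langle\zeta,\xi\rangle_g=\langle\zeta e,\xi\rangle$ for all $e\in E_g$. Taking $e=\langle\zeta,\xi\rangle_g$ gives $\|\langle\zeta,\xi\rangle_g\|\le\|\zeta\|\,\|\xi\|$, so the pairing extends by continuity. The same identity gives $\langle\zeta,T\xi\rangle_g=\langle T^*\zeta,\xi\rangle_g$ for $T\in D$. Thus (2) holds, and the last integral in (3) bounds the square of the operator norm. Step 1 uses nothing more.

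*Step 2.* That bound gives decay on $X$. It remains to show that $\varphi L_f$ is compact on $L^2(\Gamma;E)$. Its kernel $\varphi(s(g))f(gh^{-1})$, defined for $s(g)=s(h)$, is continuous and has compact support by properness.

The kernels $a(g)b(h)^*$ of the operators $\theta_{a,b}$, with $a,b\in C_c(\Gamma;E)$, span a dense subspace of each $E_{gh^{-1}}$ by saturation. Their span is stable under multiplication by continuous functions $\psi(g)\psi'(h)$. By a partition of unity and Stone–Weierstrass, elements of this span approximate our kernel uniformly, with supports in a fixed compact set. By Cauchy–Schwarz, an operator with kernel $K$ has norm at most $\sup_x(\iint\|K\|^2\,d\lambda_x\,d\lambda_x)^{1/2}$. So $\varphi L_f$ is compact.

*Step 3.* For nondegeneracy, take $f,a\in C_c(\Gamma;E)$ and nonnegative functions $\psi_n\in C_c(\Gamma_x)$ of integral $1$ whose supports shrink to the unit $x$. Then $L_f(\psi_na_x)\to f_x\,a(x)$ uniformly, with supports in a fixed compact set. These limits span a dense subspace of $L^2(\Gamma_x;E)$. The norm functions of elements of $J$ are now only upper semicontinuous, which suffices for Dini's theorem.

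Upper semicontinuity also suffices for the proof that $J^I=C(I,J)$. The rest of §4 is unchanged.
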